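\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Sub}{\operatorname{Sub}}

\begin{document}

\title{The asymptotics of $N_\infty$ operads for $C_{qp^n}$ and $D_{p^n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

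\begin{abstract}
We determine the asymptotic number of homotopy types of $N_\infty$ operads for the groups $D_{p^n}$ and $C_{qp^n}$. In each case it has the form $C\mu^n n^{-\alpha}$, with $\mu$ an explicit algebraic number and $\alpha$ an explicit transcendental number. Consequently neither sequence satisfies a linear recurrence with polynomial coefficients. We also prove the conjecture of Balchin, MacBrough and Ormsby on maximally extendable transfer systems, and we find the exponential growth rate in $n$ for $C_{q^mp^n}$ to within a factor of $3$, for every $m$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We fix distinct primes $p$ and $q$. We write $C_N$ for the cyclic group of order $N$ and, when $p$ is odd, $D_{p^n}$ for the dihedral group with $2p^n$ elements. The chain $0<1<\dots<n$ is denoted $[n]$.

The $N_\infty$ operads of Blumberg--Hill \cite{BH} are classified up to homotopy by finite objects called \emph{transfer systems} \cite{BBR,Rubin}. For $C_{p^n}$ these are counted by the Catalan numbers \cite{BBR}. For $C_{qp^n}$ they form the set $T(n)$ of transfer systems on $[1]\times[n]$, and for $D_{p^n}$ they form the subset $L(n)$ of \emph{liftable} ones \cite{BMOlift}.

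Balchin, MacBrough and Ormsby \cite{BMO} found recursions which compute $|L(n)|$ and $|T(n)|$. They asked for closed formulas, proved a lower bound of order $(3+\sqrt8)^nn^{-3/2}$, and observed numerically that $|L(n)|/|T(n)|$ seems to tend to zero. Other enumerative work concerns saturated systems \cite{HMOO}, the groups $C_p\times C_p$ \cite{Bao}, lower bounds for Boolean lattices \cite{LR}, and trees \cite{FHP}. To our knowledge, even the exponential growth rates of $|L(n)|$ and $|T(n)|$ have remained unknown.

Our main results, Theorems \ref{thm:dihedral} and \ref{thm:cyclic}, state that there are constants $C_L,C_T>0$ with
\begin{align*}
|L(n)|&\sim C_L\,\mu_L^n\,n^{-\alpha_L}, & \mu_L&\approx14.5122, & \alpha_L&\approx3.3485,\\
|T(n)|&\sim C_T\,\mu_T^n\,n^{-\alpha_T}, & \mu_T&\approx15.3480, & \alpha_T&\approx3.3299.
\end{align*}
We give the growth rates and the exponents exactly, and we prove that both exponents are transcendental. It follows that neither sequence is \emph{P-recursive}, that is, neither satisfies a nontrivial linear recurrence with polynomial coefficients. Equivalently, their generating functions are not D-finite, and in particular not algebraic. This rules out closed formulas like those for the Catalan numbers, the Schr\"oder numbers and the numbers of Tamari intervals, all of which are P-recursive.

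In Section \ref{sec:equation} we express the decomposition of \cite{BMO} as a functional equation, and in Section \ref{sec:walks} we turn that equation into a random walk in a quadrant. The passage from the limit theorems of Denisov--Wachtel \cite{DW} to an irrational exponent, and from there to non-D-finiteness, is due to Bostan--Raschel--Salvy \cite{BRS}; it was applied to a recursion with two labels in \cite{BGRR}. Two features of our problem need additional arguments. Each step carries a whole Tamari interval, so the size of a transfer system is not the number of steps. Moreover, the boundary condition is imposed in the middle of a step. Sections \ref{sec:dihedral} and \ref{sec:cyclic} then treat the dihedral and the cyclic groups in turn.

In Section \ref{sec:max} we use the same equation to prove the conjecture of \cite[\S6]{BMO}, which equates the number of \emph{maximally extendable} systems in $T(n)$ with a count of rooted subtrees of plane trees (Theorem \ref{thm:max}).

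Finally, Section \ref{sec:general} concerns $K\times[n]$ for an arbitrary finite lattice $K$. Here we do not obtain exact asymptotics. We do show that for every $m$, the lower and upper exponential growth rates in $n$ for $C_{q^mp^n}$ lie between $2^{\binom{m+2}2}$ and $3\cdot2^{\binom{m+2}2}$ (Corollary \ref{cor:general}).

\section{Transfer systems and a functional equation}\label{sec:equation}

We start with the definitions that we need from \cite{BMO}.

\begin{defn}
A \emph{transfer system} on a finite lattice $K$ is a partial order $\to$ contained in $\leqslant$ which is closed under \emph{restriction}: if $u\to v$ and $w\leqslant v$, then $u\wedge w\to w$. The set of these is denoted $\Tr(K)$.
\end{defn}

We say that $(i,a)$ lies in \emph{row} $i$ and \emph{column} $a$. In $[1]\times[n]$, the relations $(0,a)\to(1,a)$ are called \emph{verticals}.

\begin{defn}
Let $\RR\in T(n)=\Tr([1]\times[n])$.
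\begin{itemize}
\item $\RR$ is \emph{liftable} if $(1,a)\to(1,b)$ with $a<b$ implies $(0,a)\to(1,a)$.
\item $(1,b)$ is \emph{stationary} if there is no relation $(1,a)\to(1,c)$ with $a\leqslant b<c$.
\item $(0,b)$ is \emph{extendable} if $(0,b)\to(0,n)$.
\end{itemize}
We write $k(\RR)$ and $\ell(\RR)$ for the numbers of stationary and extendable elements.
\end{defn}

Give $\RR$ the weight $t^{n+1}x^{k(\RR)}y^{\ell(\RR)}$, and allow an empty system with no columns and weight $1$. Let $F_T(t,x,y)$ be the total weight of all systems, and $F_L(t,x,y)$ that of the liftable ones. Let $I(t,x)$ be the total weight, at $y=1$, of the systems containing every vertical; these correspond to Tamari intervals \cite[\S5]{BMO}. Define
\[
\Delta_xH=\frac{xH-H|_{x=1}}{x-1},\qquad\text{so that}\qquad\Delta_xx^k=1+x+\dots+x^k,
\]
and define $\Delta_y$ in the same way.

The next proposition is the generating function form of the recursions in \cite[\S\S3--4]{BMO}. We include a proof, which uses the decomposition at the minimal fibrant element introduced there at the suggestion of Hill.

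\begin{prop}\label{prop:equation}
We have
\begin{equation}\label{eq:tamari}
I=1+txI\,\Delta_xI.
\end{equation}
Put $I_1=I(t,x)$. Then $F=F_T$ and $F=F_L$ both satisfy
\begin{equation}\label{eq:main}
F=1+txy\,I_1\,\Delta_xF+txy\,I_2\,\Delta_yF,
\end{equation}
where $I_2=I(t,y)$ for $F_T$ and $I_2=1$ for $F_L$.
\end{prop}

\begin{proof}
Let $\RR\in T(n)$. The elements $u$ with $u\to(1,n)$ are closed under meets, so there is a least one, say $\omega$. By restriction, $\omega\to v$ for every $v\geqslant\omega$. Furthermore $u\to v\geqslant\omega$ forces $u\geqslant\omega$, because $u\wedge\omega\to\omega\to(1,n)$.

Suppose that $\omega=(0,b)$. Let $\UU$ and $\RR'$ be the systems induced on the columns before and after $b$, respectively. The columns up to and including $b$ contain their verticals, and no relation leaves the columns of $\UU$. So $\RR$ is determined by $\UU$, $\RR'$ and the largest $c$ with $(1,b)\to(1,c)$. Transitivity holds exactly when $c=b$ or $(1,c)$ is stationary in $\RR'$. Every such triple is closed under restriction: a relation starting in a column $\geqslant b$ restricts, in a column $\leqslant b$, to an identity or a vertical, and $(0,b)$ is related to everything above it. As $c$ varies, $k(\RR)-k(\UU)-1$ takes each of the values $0,\dots,k(\RR')$ once, while $\ell(\RR)=\ell(\RR')+1$. These systems contribute $txy\,I(t,x)\Delta_xF_T$.

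Suppose next that $\omega=(1,b)$. Now let $\RR'$ and $\UU$ be the systems induced on the columns before and after $b$, respectively. Then $\UU$ has no relation between its two rows, and $(i,b)\to(i,c)$ for both $i$ and all $c\geqslant b$. A relation leaving the columns of $\RR'$ must lie in row $0$. For $a<b\leqslant c$ we have $(0,a)\to(0,c)$ if and only if $(0,a)\to(0,b)$. Let $E$ be the set of $(0,a)$ with this property. Restriction says that $E$ consists of extendable elements of $\RR'$, and transitivity then says that it is an initial segment of them. There are no other constraints, since all relations outside $\RR'$ lie within rows. We have $k(\RR)=k(\RR')+1$ and $\ell(\RR)=|E|+1+\ell(\UU)$. These systems therefore contribute $txy\,I^*(t,y)\Delta_yF_T$, where $I^*$ is the total weight, at $x=1$, of the systems with no relation between the rows.

A nonempty system contains every vertical if and only if it is of the first type and $\RR'$ contains every vertical. This gives \eqref{eq:tamari}. It has no relation between the rows if and only if it is of the second type and $\RR'$ has none. Thus $I^*$ satisfies \eqref{eq:tamari} in the variable $y$. That equation has a unique power series solution, so $I^*=I(t,y)$.

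Lastly, a system of the first type is liftable if and only if $\RR'$ is. A system of the second type is liftable if and only if $b=n$ and $\RR'$ is liftable.
\end{proof}

Equation \eqref{eq:tamari} goes back to Chapoton \cite{Chapoton}. The following is the solution of \cite{BFP}, written in a different parameter.

\begin{lemma}\label{lem:param}
Let $z$ and $s$ be the power series in $t$ without constant term defined by $t=z(1-z)^3$ and $s(1-s)=z(1-z)x$. Then
\[
I=\frac{1-z-s}{(1-z)(1-s)^2},\qquad \frac{txI}{x-1}=\frac{z(1-z)^2s}{(1-s)(s-z)}.
\]
For real $0<z<1/4$ and $0<s<1/2$, the corresponding point $(t,x)$ is interior to the domain of convergence of $I$, and these formulas hold there (the second for $x\ne1$).
\end{lemma}

\begin{proof}
Define $I$ by the first formula. The second follows from $x-1=(s-z)(1-z-s)/(z(1-z))$. At $x=1$ we have $s=z$, and hence
\[
xI-I(t,1)=\frac{(s-z)(1-2z-s+sz)}{z(1-z)^3(1-s)},\qquad I-1=\frac{s(1-2z-s+sz)}{(1-z)(1-s)^2}.
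\]
So \eqref{eq:tamari} holds. The series $z$ and $z(1-z)=t/(1-z)^2$ have nonnegative coefficients and converge for $t<27/256$, which corresponds to $z<1/4$. The series $s=\sum_{j\geqslant1}\Cat(j-1)(z(1-z)x)^j$ then converges when $z(1-z)x<1/4$, which corresponds to $s<1/2$.
\end{proof}

\section{Transfer systems and walks in a quadrant}\label{sec:walks}

In this section $F$ is either $F_L$ or $F_T$. We set
\[
W_1=\frac{txI_1}{x-1},\qquad W_2=\frac{tyI_2}{y-1},\qquad \Phi=xy(W_1+W_2),
\]
and
\begin{align*}
e_1&=-x\partial_x\log W_1, & v_1&=e_1-1-x\partial_x\log e_1,\\
e_2&=-y\partial_y\log W_2, & v_2&=e_2-1-y\partial_y\log e_2.
\end{align*}

\begin{defn}
A \emph{critical point} is a triple $(t_0,x_0,y_0)$ with $t_0>0$ and $x_0,y_0>1$, interior to the domains of convergence of $I_1$ and $I_2$, at which
\begin{equation}\label{eq:critical}
xyW_1=\frac1{e_1},\qquad xyW_2=\frac1{e_2},\qquad\frac1{e_1}+\frac1{e_2}=1.
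\end{equation}
\end{defn}

We will exhibit critical points in the next two sections, and for now we assume that one is given. Expand $\Phi$ using $x/(x-1)=\sum_{d\geqslant0}x^{-d}$, and likewise in $y$. Its coefficients are nonnegative, and it takes the value $1$ at the critical point. We may therefore define a random vector $(X,\nu)\in\Z^2\times\Z_{\geqslant1}$ by
\[
\Prob\bigl(X=(i,j),\ \nu=n\bigr)=t_0^nx_0^iy_0^j\,[t^nx^iy^j]\Phi.
\]
It has exponential moments, since $\Phi$ converges near the critical point. Its support contains $(1,1,2)$, as well as $(c,1,1)$ and $(1,c,1)$ for every $c\leqslant1$. The differences of these points generate $\Z^3$, so the law is strongly aperiodic and its covariance matrix is nonsingular.

Differentiating $\Phi$ and using \eqref{eq:critical}, we find that $\E X_i=1-e_i/e_i=0$ and
\[
\E X_1X_2=\frac{1-e_1}{e_1}+\frac{1-e_2}{e_2}=-1,\qquad
\E X_1^2=\frac{(1-e_1)^2-x\partial_xe_1}{e_1}+\frac1{e_2}=v_1.
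\]
Similarly $\E X_2^2=v_2$. Define $\theta\in(0,\pi/2)$ and $\kappa$ by
\begin{equation}\label{eq:theta}
\cos\theta=(v_1v_2)^{-1/2},\qquad\kappa=\pi/\theta.
\end{equation}

Let $(S_m,N_m)$ be the sum of $m$ independent copies of $(X,\nu)$. We call $N_m$ the \emph{size} of the path, and we put $\bar\nu=\E\nu$. For $a$ in the quadrant $\QQ=\Z_{\geqslant1}^2$, let $\tau_a$ be the first $m$ with $a+S_m\notin\QQ$. The quantities to be estimated are
\[
u_n(b)=\sum_{m\geqslant0}\Prob(S_m=b,\ N_m=n),\qquad
g_n(a,b)=\sum_{m\geqslant0}\Prob(a+S_m=b,\ N_m=n,\ \tau_a>m).
\]
Since $N_m$ is strictly increasing, $g_n(a,b)\leqslant u_n(b-a)\leqslant1$. We use $C$ for positive constants which may change from line to line.

\begin{lemma}\label{lem:free}
There is a function $\varphi$, equal to $1/\bar\nu$ times a centred Gaussian density on $\mathbb R^2$, such that $\sup_b|nu_n(b)-\varphi(b/\sqrt n)|\to0$. In particular $u_n(b)\leqslant C/n$ for $n\geqslant1$.
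\end{lemma}

\begin{proof}
Let $\gamma$ be the centred Gaussian density on $\mathbb R^3$ with the covariance of $(X,\nu)$. The local central limit theorem \cite[\S7]{Spitzer} gives, uniformly in $b$ and $n$,
\[
\Prob(S_m=b,\ N_m=n)=m^{-3/2}\Bigl(\gamma\Bigl(\frac b{\sqrt m},\frac{n-m\bar\nu}{\sqrt m}\Bigr)+o(1)\Bigr).
\]
If $N_m=n$, then the size of one half of the path differs from its mean by at least $|n-m\bar\nu|/2$. Apply Chebyshev's inequality to that half and the bound $Cm^{-3/2}$ to the other. This shows that the probability above is at most $Cm^{-1/2}(n-m\bar\nu)^{-2}$.

The terms of $u_n(b)$ with $m\leqslant n/(2\bar\nu)$ have an exponentially small sum, by Chernoff's bound. The other terms with $|n-m\bar\nu|>A\sqrt n$ sum to at most $C/(An)$, by the bound just proved. What remains is a Riemann sum. Letting $n$ and then $A$ tend to infinity proves the lemma with $\varphi(w)=\int\gamma(\sqrt{\bar\nu}\,w,r)\,dr$.
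\end{proof}

We use the following result for walks confined to the quadrant.

\begin{theorem}[{\cite[Theorem 1, Example 2, Theorem 3]{DW}}]\label{thm:DW}
Consider a centred random walk $S_m$ on $\Z^2$ whose steps have all moments finite and correlation $-\cos\theta\in(-1,1)$. Let $a\in\QQ$, and suppose that the walk can reach $(j,j)$ from $a$ within $\QQ$ for all large $j$. Then
\[
\Prob(\tau_a>m)\sim V(a)\,m^{-\pi/(2\theta)}
\]
for some $V(a)>0$. Conditionally on $\tau_a>m$, the vector $(a+S_m)/\sqrt m$ converges in law. The limit has a bounded continuous density $\psi$, which is positive exactly on the open quadrant and depends only on the covariance matrix of the steps.
\end{theorem}

Our walk has the step $(1,1)$, so the theorem applies to every $a\in\QQ$. The reversed walk $-S_m$ has the steps $(c,-1)$ and $(-1,c)$ for all $c\geqslant-1$. So the theorem applies to it, with the same $\psi$, from every $b\in\QQ$ other than $(1,1)$. We write $\tau'_b$ and $V'(b)$ for its exit times and constants. Every step of $S_m$ raises some coordinate by $1$, so $g_n(a,(1,1))=0$ for $n\geqslant1$, and we put $V'(1,1)=0$.

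We also need the uniform bounds
\begin{equation}\label{eq:uniform}
\Prob(\tau_a>m)\leqslant C|a|^\kappa m^{-\kappa/2},\qquad\Prob(\tau'_b>m)\leqslant C|b|^\kappa m^{-\kappa/2}.
\end{equation}
By Theorem \ref{thm:DW}, for large $j$ the walk from $(2,2)$ survives $j^2$ steps and ends with both coordinates at least $j$ with probability at least $j^{-\kappa}/C$. Survival is monotone in the starting point. So for $|a|\leqslant j$ we have $\Prob(\tau_a>m)\leqslant Cj^\kappa\,\Prob(\tau_{(2,2)}>j^2+m)$, which gives the first bound. The second is proved in the same way.

The next proposition is a local limit theorem in which time is measured by size. Its proof adapts the splitting method used for the local theorems of \cite{DW}.

\begin{prop}\label{prop:local}
There is $c_0>0$ such that, for all $a,b\in\QQ$,
\[
\lim_{n\to\infty}n^{1+\kappa}g_n(a,b)=c_0V(a)V'(b).
\]
Moreover $g_n(a,b)\leqslant C|a|^\kappa|b|^\kappa n^{-1-\kappa}$ for all $n\geqslant1$ and all $a,b\in\QQ$.
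\end{prop}

\begin{proof}
Fix $0<\delta<1$, and put $\lambda=(1-\delta)/(2\bar\nu)$ and $M=\lfloor\lambda n\rfloor$. Paths with fewer than $2M$ steps contribute at most $\Prob(N_{2M}\geqslant n)$ to $g_n(a,b)$, and this is exponentially small. From every other path we remove the first and last $M$ steps. Let $(S',N')$ be an independent copy of $(S,N)$, with $\tau'_b$ the exit time of $b-S'$, and put $n'=n-N_M-N'_M$. Let $G$ be the event that $|n'-\delta n|\leqslant n^{2/3}$. Its complement has probability smaller than any power of $n$. Since $g\leqslant1$, we obtain
\begin{equation}\label{eq:split}
g_n(a,b)=\E\bigl[g_{n'}(a+S_M,\,b-S'_M);\ \tau_a>M,\ \tau'_b>M,\ G\bigr]+O(n^{-2-\kappa}),
\end{equation}
uniformly in $a$ and $b$. Taking $\delta=1/2$ and using Lemma \ref{lem:free} and \eqref{eq:uniform} proves the second assertion.

For the first we may assume $b\ne(1,1)$. We compare $g_{n'}$ with $u_{n'}$. Let $\eta>0$, and let $a',b'\in\QQ$ have all coordinates greater than $\eta\sqrt n$. We claim that
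\begin{equation}\label{eq:exit}
u_{n'}(b'-a')-g_{n'}(a',b')\leqslant\frac C{n'}\,\Prob\Bigl(\max_{j\leqslant n'}|S_j|\geqslant\eta\sqrt n\Bigr)\leqslant\frac{Cn'}{\eta^4n^2}.
\end{equation}
A path counted by the left side visits a point outside $\QQ$, and either the part before or the part after that visit has size at most $n'/2$. In the first case, stop the path at its first exit. This occurs within $n'$ steps, at distance at least $\eta\sqrt n$ from $a'$. The rest of the path has size at least $n'/2$, so it has total weight at most $C/n'$ by Lemma \ref{lem:free}. The second case is the time reversal of the first. The last inequality in \eqref{eq:exit} is Doob's inequality for fourth moments.

Put $\varphi_\delta(w)=\delta^{-1}\varphi(w/\sqrt\delta)$ and $\psi_\lambda(w)=\lambda^{-1}\psi(w/\sqrt\lambda)$. On $G$, Lemma \ref{lem:free} gives $nu_{n'}(w)=\varphi_\delta(w/\sqrt n)+o(1)$ uniformly in $w$. The event $\{\tau_a>M,\ \tau'_b>M\}$ has probability asymptotic to $V(a)V'(b)(\lambda n)^{-\kappa}$. Given this event, $(a+S_M)/\sqrt n$ and $(b-S'_M)/\sqrt n$ are independent, and each has limiting density $\psi_\lambda$. For $\eta\geqslant0$ define
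\[
\Psi(\delta,\eta)=\int_{(\eta,\infty)^2}\int_{(\eta,\infty)^2}\psi_\lambda(w)\psi_\lambda(w')\varphi_\delta(w'-w)\,dw\,dw'.
\]
By \eqref{eq:split} and \eqref{eq:exit}, every limit point of $n^{1+\kappa}g_n(a,b)/(V(a)V'(b))$ lies between
\[
\lambda^{-\kappa}\bigl(\Psi(\delta,\eta)-C\delta\eta^{-4}\bigr)\qquad\text{and}\qquad\lambda^{-\kappa}\Psi(\delta,0).
\]
As $\delta\to0$, the functions $\bar\nu\varphi_\delta$ form an approximate identity and $\lambda\to\lambda_0=1/(2\bar\nu)$. Let $\delta\to0$ and then $\eta\to0$. Both bounds tend to $c_0=\lambda_0^{-\kappa}\bar\nu^{-1}\int\psi_{\lambda_0}^2>0$.
\end{proof}

We can now return to transfer systems.

\begin{theorem}\label{thm:general}
Suppose that $(t_0,x_0,y_0)$ is a critical point, and define $\theta$ by \eqref{eq:theta}. Then there is $C_F>0$ such that
\[
[t^n]F(t,1,1)\sim C_F\,t_0^{-n}\,n^{-1-\pi/\theta}.
\]
\end{theorem}

\begin{proof}
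Consider the operators
\begin{align*}
\mathsf A_1H&=txy\,I_1\Delta_xH, & \mathsf B_1H&=txy\,\Delta_x(I_1H),\\
\mathsf A_2H&=txy\,I_2\Delta_yH, & \mathsf B_2H&=txy\,\Delta_y(I_2H).
\end{align*}
Since $I_1$ does not involve $y$ and $I_2$ does not involve $x$, we have $\mathsf A_i(I_1I_2H)=I_1I_2\,\mathsf B_iH$. The advantage of the $\mathsf B_i$ is that they impose the boundary condition at the end of a step. Indeed, for $a\in\QQ$, the series $(\mathsf B_1+\mathsf B_2)x^{a_1}y^{a_2}$ consists of the terms of $\Phi x^{a_1}y^{a_2}$ whose exponent of $(x,y)$ lies in $\QQ$. Hence, for $a,b\in\QQ$,
\begin{equation}\label{eq:paths}
[t^nx^{b_1}y^{b_2}]\sum_{m\geqslant0}(\mathsf B_1+\mathsf B_2)^mx^{a_1}y^{a_2}=t_0^{-n}x_0^{a_1-b_1}y_0^{a_2-b_2}g_n(a,b).
\end{equation}

By \eqref{eq:main}, $F$ is the sum of all words in $\mathsf A_1,\mathsf A_2$ applied to $1$. Put $J_i=\sum_{j\geqslant0}\mathsf A_i^j1$. Then $\mathsf A_2\mathsf A_1J_1+\mathsf A_1\mathsf A_2J_2=I_1I_2H_0$, where
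\[
H_0=txy\,\Delta_y(txy\,\Delta_xJ_1)+txy\,\Delta_x(txy\,\Delta_yJ_2).
\]
This series is nonzero, has nonnegative coefficients and is divisible by $xy$. Cutting each word at the first moment when both letters have been applied gives
\begin{equation}\label{eq:words}
F=J_1+J_2-1+I_1I_2\sum_{m\geqslant0}(\mathsf B_1+\mathsf B_2)^mH_0.
\end{equation}

At the critical point $xyW_i=1/e_i<1$. So $xyW_i<1$ also holds at a point $(t',x',y')$ with all three coordinates slightly larger. At that point, every $H$ with nonnegative coefficients satisfies $\Delta_xH\leqslant\frac x{x-1}H$ and $\Delta_yH\leqslant\frac y{y-1}H$, and so $\mathsf A_iH\leqslant xyW_iH$. Thus $J_1$, $J_2$ and $H_0$ converge there. It follows that $t_0^n[t^n]J_i(t,1,1)$ decays exponentially in $n$. It also follows that the nonnegative numbers
\[
h_{j,a}=t_0^jx_0^{a_1}y_0^{a_2}\,[t^jx^{a_1}y^{a_2}]\,I_1(t,1)I_2(t,1)H_0
\]
decay exponentially in $j+|a|$. By \eqref{eq:paths} and \eqref{eq:words}, up to an exponentially small error,
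\[
t_0^n[t^n]F(t,1,1)=\sum_{j=0}^n\ \sum_{a,b\in\QQ}h_{j,a}\,x_0^{-b_1}y_0^{-b_2}\,g_{n-j}(a,b).
\]
The terms with $j>n/2$ have an exponentially small sum, since $g\leqslant1$ and $x_0,y_0>1$. To the others we apply Proposition \ref{prop:local} and dominated convergence. This proves the theorem with
\[
C_F=c_0\Bigl(\sum_{j,a}h_{j,a}V(a)\Bigr)\Bigl(\sum_bx_0^{-b_1}y_0^{-b_2}V'(b)\Bigr)\in(0,\infty).\qedhere
\]
\end{proof}

We finish the section with two lemmas, which will be used for both families of groups.

\begin{lemma}\label{lem:data}
Let $0<s<1/4$ and $e>0$. Put $r=1-2s$, $h=er$ and $z=s(s+h)/(1+h)$, and define $t$ and $x$ as in Lemma \ref{lem:param}. Then $x>1$, the point $(t,x)$ is interior to the domain of convergence of $I$, and at this point $e_1=e$ and
\begin{gather*}
x=\frac{(1+h)^2}{(s+h)(1+s+h)},\qquad xW_1=s(1+s+h),\\
v_1=e-1+\frac1{r^2}\Bigl(\frac{2s(1+h)}e+r(1+h)-2s(1-s)\Bigr).
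\end{gather*}
\end{lemma}

\begin{proof}
We have
\[
s-z=\frac{s(1-s)}{1+h},\qquad z-s^2=h(s-z),\qquad1-z=\frac{(1-s)(1+s+h)}{1+h}.
\]
In particular $0<z<s<1/4$. Lemma \ref{lem:param} now gives the convergence, the inequality $x>1$, and the formulas for $x$ and $xW_1$. At fixed $t$ we have $x\partial_x=\frac{s(1-s)}{1-2s}\partial_s$. Differentiating the formula for $W_1$ in Lemma \ref{lem:param} gives
\[
e_1=\frac{z-s^2}{(1-2s)(s-z)},\qquad
-x\partial_x\log e_1=\frac{s(1-s)}{r}\Bigl(\frac{2s}{z-s^2}+\frac1{s-z}-\frac2r\Bigr).
\]
Substituting the expressions for $s-z$ and $z-s^2$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:irrational}
Let $0<\theta<\pi/2$. Suppose that $4\cos^2\theta$ is less than $1$ and lies in a number field of prime degree which is not totally real. Then $\pi/\theta$ is transcendental. Moreover, no integer sequence asymptotic to $C\mu^nn^{-1-\pi/\theta}$, with $C,\mu>0$, is P-recursive.
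\end{lemma}

\begin{proof}
If $\theta/\pi$ were rational, then $4\cos^2\theta$ would be a totally real algebraic integer. The only totally real subfield of the given field is $\mathbb Q$, so $4\cos^2\theta$ would be an integer strictly between $0$ and $1$. Hence $\pi/\theta$ is irrational. It is a ratio of logarithms of the algebraic numbers $-1$ and $\exp(i\theta)$, so it is transcendental by the Gelfond--Schneider theorem. The last claim follows from \cite[Theorem 3]{BRS}: an integer sequence asymptotic to $C\mu^nn^\beta$, with $C>0$ and $\beta$ irrational, does not have a D-finite generating function.
\end{proof}

\section{Asymptotics of transfer systems for $D_{p^n}$}\label{sec:dihedral}

The function $\bigl(\frac w{w^2-w+2}\bigr)^2\bigl(\frac{2-w}{1-w}\bigr)^3$ increases from $0$ to $\infty$ on $(0,1)$. So there is a unique $\zeta\in(0,1)$ with
\begin{equation}\label{eq:zeta}
\zeta^2(2-\zeta)^3=(1-\zeta)^3(\zeta^2-\zeta+2)^2,
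\end{equation}
namely $\zeta\approx0.402484$.

\begin{lemma}\label{lem:field}
The field $\mathbb Q(\zeta)$ has degree $7$ and is not totally real.
\end{lemma}

\begin{proof}
Expanding \eqref{eq:zeta} shows that $\zeta$ is a root of
\[
w^7-5w^6+13w^5-20w^4+21w^3-21w^2+16w-4.
\]
Modulo $2$ this is $w^2(w^5+w^4+w^3+w+1)$, and the quintic is irreducible. A factorization over $\Z$ would therefore include a factor of degree $1$ or $2$. Modulo $3$ the polynomial has no root, and its remainders on division by the three monic irreducible quadratics $w^2+1$, $w^2+w+2$ and $w^2+2w+2$ are $w+2$, $2w+1$ and $2$. So it is irreducible. The sum of the squares of its roots is $5^2-2\cdot13<0$, so they are not all real.
\end{proof}

\begin{theorem}\label{thm:dihedral}
Define $\mu_L$ and $\theta_L\in(0,\pi/2)$ by
\[
\mu_L=\frac{(\zeta^2-\zeta+2)^2}{(1-\zeta)^3},\qquad
\cos^2\theta_L=\frac{\zeta(2-3\zeta)^2}{4(4-12\zeta+17\zeta^2-14\zeta^3+7\zeta^4-\zeta^5)},
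\]
and put $\alpha_L=1+\pi/\theta_L$. Then there is $C_L>0$ such that
\[
|L(n)|\sim C_L\,\mu_L^n\,n^{-\alpha_L}.
\]
The exponent $\alpha_L$ is transcendental, and the sequence $|L(n)|$ is not P-recursive.
\end{theorem}

\begin{proof}
Here $W_2=ty/(y-1)$, so $e_2=1/(y-1)$ and $v_2=2e_2$. Write
\[
A=\zeta^2-\zeta+1,\qquad B=\zeta^2-\zeta+2,\qquad D=2\zeta^2-3\zeta+2.
\]
We apply Lemma \ref{lem:data} with $s=\zeta^2/D$ and $e=A/\zeta$; note that $s<1/4$ because $\zeta<1/2$. We find
\[
r=\frac{2-3\zeta}D,\qquad1+s+h=\frac1\zeta,\qquad1+h=\frac{(1-\zeta)B}{\zeta D},\qquad z=\frac{\zeta^2}B.
\]
Using \eqref{eq:zeta} for the second equality, it follows that
\[
t=\frac{\zeta^2(2-\zeta)^3}{B^4}=\frac{(1-\zeta)^3}{B^2},\qquad x=\frac{(1-\zeta)B^2}{D^2},\qquad xW_1=\frac\zeta D.
\]
Take $y=D/A>1$, so that $e_2=A/(1-\zeta)^2$. Then
\[
xyW_1=\frac\zeta A=\frac1{e_1},\qquad xyW_2=txy^2e_2=\frac{(1-\zeta)^2}A=\frac1{e_2}.
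\]
These sum to $1$, so we have a critical point with $t_0=1/\mu_L$. The formula for $v_1$ in Lemma \ref{lem:data} becomes
\[
v_1=\frac{2(1-\zeta)^2(4-12\zeta+17\zeta^2-14\zeta^3+7\zeta^4-\zeta^5)}{\zeta(2-3\zeta)^2A},
\]
while $v_2=2A/(1-\zeta)^2$. Hence $\theta=\theta_L$. As $|L(n)|=[t^{n+1}]F_L(t,1,1)$, Theorem \ref{thm:general} gives the asymptotic formula. Finally $4\cos^2\theta_L\approx0.213$ lies in $\mathbb Q(\zeta)$, so Lemmas \ref{lem:irrational} and \ref{lem:field} give the remaining claims.
\end{proof}

\begin{corollary}
For $p$ odd, the number of homotopy types of $N_\infty$ operads for $D_{p^n}$ is asymptotic to $C_L\mu_L^nn^{-\alpha_L}$, where $\mu_L\approx14.5122$ and $\alpha_L\approx3.3485$.
\end{corollary}

\section{Asymptotics of transfer systems for $C_{qp^n}$}\label{sec:cyclic}

For the cyclic groups, \eqref{eq:main} is symmetric in $x$ and $y$, and the computation is shorter. Let $\xi\approx0.737843$ be the unique real root of $8w^3-3w-1$. This cubic has no rational root, so $\mathbb Q(\xi)$ is a cubic field which is not totally real.

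\begin{theorem}\label{thm:cyclic}
Define $\mu_T$ and $\theta_T\in(0,\pi/2)$ by
\[
\mu_T=\frac{128(1+2\xi)^2}{27(1-\xi)^2(1+\xi)^6},\qquad\cos\theta_T=\frac{2\xi}{3+5\xi},
\]
and put $\alpha_T=1+\pi/\theta_T$. Then there is $C_T>0$ such that
\[
|T(n)|\sim C_T\,\mu_T^n\,n^{-\alpha_T}.
\]
The exponent $\alpha_T$ is transcendental, and the sequence $|T(n)|$ is not P-recursive.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:data} with $s=(1-\xi)/2$ and $e=2$, so that $r=\xi$ and $h=2\xi$, and take $y=x$. By symmetry $e_1=e_2=2$, and
\[
xyW_1=xyW_2=\frac{s(1+h)^2}{s+h}=\frac{(1-\xi)(1+2\xi)^2}{1+3\xi}=\frac{1+3\xi-4\xi^3}{1+3\xi}=\frac12.
\]
So we have a critical point. At it,
\[
z=2s^2(1+h)=\frac{(1-\xi)^2(1+2\xi)}2,\qquad1-z=\frac{3(1+\xi)^2}{4(1+2\xi)},\qquad v_1=v_2=\frac{3+5\xi}{2\xi}.
\]
Hence $t_0=z(1-z)^3=1/\mu_T$ and $\theta=\theta_T$, and Theorem \ref{thm:general} gives the asymptotic formula. Since $4\cos^2\theta_T<16/25$ lies in $\mathbb Q(\xi)$, Lemma \ref{lem:irrational} gives the remaining claims.
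\end{proof}

Comparing the two theorems confirms the numerical observation at the end of \cite{BMO}.

\begin{corollary}
The number of homotopy types of $N_\infty$ operads for $C_{qp^n}$ is asymptotic to $C_T\mu_T^nn^{-\alpha_T}$, where $\mu_T\approx15.3480$ and $\alpha_T\approx3.3299$. The proportion of liftable transfer systems satisfies
\[
\frac{|L(n)|}{|T(n)|}\sim\frac{C_L}{C_T}\Bigl(\frac{\mu_L}{\mu_T}\Bigr)^nn^{\alpha_T-\alpha_L},\qquad\frac{\mu_L}{\mu_T}\approx0.9455,
\]
and so tends to zero exponentially fast.
\end{corollary}

\begin{remark}
The proof of Theorem \ref{thm:general} expresses $C_L$ and $C_T$ as convergent series in the values of $V$ and $V'$. We have not evaluated them in closed form.
\end{remark}

\section{Maximally extendable $C_{qp^n}$ transfer systems and rooted subtrees}\label{sec:max}

A system $\RR\in T(n)$ is \emph{maximally extendable} if $\ell(\RR)=n+1$. The liftable ones are counted by the large Schr\"oder numbers \cite[\S6]{BMO}. For the general case, let $\mathfrak A_n$ be the number of pairs consisting of a rooted plane tree with $n$ nodes and a subtree containing its root.

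\begin{prop}[\cite{Ruskey,Klazar}; see {\cite[\S6]{BMO}}]\label{prop:trees}
We have $\mathfrak A_1=1$ and, for $n\geqslant2$,
\[
\mathfrak A_n=\sum_{j=1}^{n-1}\mathfrak A_{n-j}\bigl(\mathfrak A_j+\Cat(j-1)\bigr)
=\frac1{2n-1}\sum_{i=0}^{n-1}\binom{2i+1}i\binom{2n-1}{n-i-1}.
\]
\end{prop}

The following was conjectured in \cite[\S6]{BMO}. We prove it by the kernel method.

\begin{theorem}\label{thm:max}
For every $n\geqslant0$, exactly $\mathfrak A_{n+2}$ systems in $T(n)$ are maximally extendable.
\end{theorem}

\begin{proof}
In every monomial of $F_T$ or of $I(t,y)$, the exponent of $y$ is at most that of $t$. Let $M(t,x)$ and $c(t)$ be the series obtained from $F_T$ and $I(t,y)$ by keeping the monomials in which the two exponents agree, and then setting $y=1$. Thus $M$ counts the maximally extendable systems. Under this extraction $\Delta_y$ acts as the identity, and $I(t,x)$ is replaced by $1$. So \eqref{eq:tamari} gives $c=1+tc^2$, which identifies $c$ as the Catalan series, and \eqref{eq:main} gives
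\[
M=1+tx\,\Delta_xM+txc\,M.
\]
Multiplying by $(x-1)/x^2$ and writing $u=1/x$, we obtain
\[
\bigl((1-u)(u-tc)-t\bigr)M(t,x)=u\bigl(1-u-tM(t,1)\bigr).
\]
By Proposition \ref{prop:trees}, the series $\mathfrak A=\sum_{n\geqslant1}\mathfrak A_nt^n$ satisfies $\mathfrak A(1-\mathfrak A-tc)=t$. Substitute $x=1/(1-\mathfrak A)$, which is permitted because the coefficients of $M$ are polynomials in $x$. The left side vanishes, so $tM(t,1)=\mathfrak A$. Now compare the coefficients of $t^{n+2}$.
\end{proof}

\section{Transfer systems for $C_{q^mp^n}$}\label{sec:general}

If $G$ is an abelian group of order prime to $p$, then $\Sub(G\times C_{p^n})\cong\Sub(G)\times[n]$. We therefore consider $K\times[n]$ for an arbitrary finite lattice $K$. Let $d$ be the number of pairs $i\leqslant j$ in $K$. Let $\sigma=3$ if $K$ is a chain, and otherwise let $\sigma$ be the number of down-sets of $K$, including the empty one.

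Our lower bound uses transfer systems which come from down-sets of relations. These form the \emph{spine} studied by Luo--Rognerud \cite{LR}.

\begin{prop}\label{prop:lower}
For all $n\geqslant0$ we have $|\Tr(K\times[n])|\geqslant(n+2)^{-d^2}2^{dn}$.
\end{prop}

\begin{proof}
Let $h=\lfloor(n+1)/2\rfloor$ and $h'=n+1-h$. Let $\Omega$ be the set of pairs $((i,a),(j,b))$ with $i\leqslant j$ and $a<h\leqslant b$, ordered componentwise. Given a down-set $\Lambda\subseteq\Omega$, declare $u\to v$ if $u=v$, or if $u<v$ and $(u,v)$ lies componentwise below a member of $\Lambda$. This relation is transitive because $(u,w)\leqslant(v,w)$ for $u\leqslant v$. It is closed under restriction because $(u\wedge w,w)\leqslant(u,v)$ for $w\leqslant v$. Its intersection with $\Omega$ is $\Lambda$, so distinct down-sets give distinct transfer systems.

Now $\Omega$ is the product of a poset with $d$ elements and chains with $h$ and $h'$ elements. Replacing the first factor by a linear extension cannot increase the number of down-sets. The resulting down-sets are the plane partitions in a $d\times h\times h'$ box. By MacMahon's formula \cite[\S7.21]{Stanley}, their number is
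\[
\prod_{j=0}^{d-1}\frac{j!\,(n+1+j)!}{(h+j)!\,(h'+j)!}
=\prod_{j=0}^{d-1}\binom{n+1}h\frac{\binom{n+1+j}j}{\binom{h+j}j\binom{h'+j}j}
\geqslant\prod_{j=0}^{d-1}\frac{2^{n+1}}{(n+2)^{j+1}}.\qedhere
\]
\end{proof}

For the upper bound we first record which horizontal covering relations are present. This is the analogue of sorting binary trees by their canopy, as in \cite{PV}.

\begin{prop}\label{prop:upper}
For all $n\geqslant0$ we have $|\Tr(K\times[n])|\leqslant(2n+4)^d(\sigma2^d)^n$.
\end{prop}

\begin{proof}
Consider a transfer system on $K\times[n]$. By restriction, for each $i<j$ in $K$ there is $c_{ij}\in\{0,\dots,n+1\}$ such that $(i,a)\to(j,a)$ if and only if $a<c_{ij}$. Also by restriction, for each $0\leqslant a<n$ the set
\[
D_a=\{i\in K:(i,a)\to(i,a+1)\}
\]
is a down-set. We fix all the $c_{ij}$ and $D_a$, and we bound the number of systems with these data.

The relations within row $i$ are determined by $f_i(a)=\max\{b:(i,a)\to(i,b)\}$. The set $O=\{a:f_i(a)>a\}$ equals $\{a<n:i\in D_a\}$, so it is fixed. By transitivity $f_i$ maps $O$ into $[n]\smallsetminus O$, and $a<a'\leqslant f_i(a)$ implies $f_i(a')\leqslant f_i(a)$. It follows that, for each $b\notin O$, the elements of $O$ sent to $b$ are the largest ones below $b$ that are not sent to a smaller value. So $f_i$ is determined by the sizes of its fibres on $O$. These form a weak composition of $|O|$ into $n+1-|O|$ parts, which leaves at most $\binom n{|O|}\leqslant2^n$ choices.

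Now suppose that the rows have been chosen. Let $i<j$ and put $c=c_{ij}$. A relation $(i,a)\to(j,b)$ forces $a<c$ and $b\leqslant f_i(a)$. So the relations from row $i$ to row $j$ are determined by the function $f_{ij}(a)=\max\{b:(i,a)\to(j,b)\}$ on the columns $a<c$. If $f_i(a)<c$, then composing with $(i,f_i(a))\to(j,f_i(a))$ shows that $f_{ij}(a)=f_i(a)$. It remains to choose $f_{ij}$ on
\[
U=\{a<c:f_i(a)\geqslant c\}\subseteq\{a<n:a<c,\ i\in D_a\}.
\]
For $a\in U$ we have $(i,a)\to(i,a')$ whenever $a\leqslant a'<c$. Hence $f_{ij}$ is weakly decreasing on $U$, and it is at least $c-1$ there. By maximality, its values on $U$ lie in
\[
U'=\{c-1,n\}\cup\{b<n:b\geqslant c,\ j\notin D_b\}.
\]
There are at most $2^{|U|+|U'|-1}$ weakly decreasing maps from $U$ to $U'$.

Say that a down-set $D$ \emph{blocks} the pair $i<j$ in column $a$ if either $a<c_{ij}$ and $i\notin D$, or $a\geqslant c_{ij}$ and $j\in D$. Then $|U|+|U'|-1$ is at most $n+1$ minus the number of columns $a<n$ in which $D_a$ blocks $i<j$. Let $\beta_a(D)$ be the number of pairs that $D$ blocks in column $a$. Multiplying our bounds and summing over $D_0,\dots,D_{n-1}$, we see that the number of systems with the given $c_{ij}$ is at most
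\[
2^d\,2^{dn}\prod_{a=0}^{n-1}\sum_D2^{-\beta_a(D)}.
\]
There are at most $(n+2)^d$ choices for the $c_{ij}$. So it suffices to prove that $\sum_D2^{-\beta_a(D)}\leqslant\sigma$, which is clear when $\sigma$ is the number of down-sets.

Suppose then that $K$ is a chain, and let $D\subset D'$ be down-sets. Every pair $i<j$ in $D'\smallsetminus D$ is blocked by $D$ if $a<c_{ij}$, and by $D'$ otherwise. Hence
\[
\beta_a(D)+\beta_a(D')\geqslant\binom{|D'\smallsetminus D|}2.
\]
For every integer $w\geqslant0$ we have $\binom{w+2}2>2w$, so at most $w+2$ down-sets satisfy $\beta_a(D)\leqslant w$. Therefore
\[
\sum_D2^{-\beta_a(D)}=\sum_{w\geqslant0}2^{-w-1}\,|\{D:\beta_a(D)\leqslant w\}|\leqslant\sum_{w\geqslant0}(w+2)2^{-w-1}=3.\qedhere
\]
\end{proof}

Taking $n$-th roots in Propositions \ref{prop:lower} and \ref{prop:upper} gives the following.

\begin{theorem}
For every finite lattice $K$,
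\[
2^d\leqslant\liminf_{n\to\infty}|\Tr(K\times[n])|^{1/n}\leqslant\limsup_{n\to\infty}|\Tr(K\times[n])|^{1/n}\leqslant\sigma2^d.
\]
\end{theorem}

\begin{corollary}\label{cor:general}
Fix $m\geqslant0$, and let $a_n$ be the number of homotopy types of $N_\infty$ operads for $C_{q^mp^n}$. Then every limit point of $a_n^{1/n}$ lies between $2^{\binom{m+2}2}$ and $3\cdot2^{\binom{m+2}2}$.
\end{corollary}

\begin{remark}
The limit of $a_n^{1/n}/2^{\binom{m+2}2}$ is $2$ for $m=0$ by \cite{BBR}, and it is $\mu_T/8\approx1.9185$ for $m=1$ by Theorem \ref{thm:cyclic}. For $m\geqslant2$ we have not shown that the limit exists, and its value is left open.
\end{remark}

\end{document}
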